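\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that properly edge-coloured complete graphs\\ have linearly many rainbow spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-spider is a star with $t$ of its edges subdivided once. A theorem of Pokrovskiy and Sudakov says that, for $0.0007n\le t\le 0.2n$, any proper edge-colouring of $K_n$ admits $10^{-6}n$ edge-disjoint spanning $t$-spiders, none of which repeats a colour. We give a short and self-contained proof of this theorem. The spiders are completed one after another, using only greedy choices and a random sample of $22$ vertices. The argument also improves the constants: for $n\ge10^6$ it gives $m$ spiders whenever $m\le 10^{-4}n$ and $20m\le t\le 0.2n$.

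\medskip
\noindent\emph{Keywords:} rainbow spanning trees, spiders, proper edge-colourings.
\end{abstract}

\section{Introduction}

How many edge-disjoint rainbow copies of one spanning tree must a properly edge-coloured complete graph contain? An edge-colouring is \emph{proper} if each colour class is a matching, and a subgraph is \emph{rainbow} if no colour is repeated on it. A spanning star is always rainbow, but it takes every edge at its centre and so leaves no room for a second spanning tree. The following conjectures predict that other trees do far better.

\begin{conjecture}[Brualdi and Hollingsworth \cite{BH}; Constantine \cite{Con}]\label{ConjBHC}
If $n\ge6$ is even and $K_n$ is properly coloured with $n-1$ colours, then its edges can be partitioned into rainbow spanning trees. In Constantine's form of the conjecture, the trees are also isomorphic.
\end{conjecture}

\begin{conjecture}[Kaneko, Kano, and Suzuki \cite{KKS}]\label{ConjKKS}
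If $n\ge 6$, then any proper colouring of $K_n$ admits $\lfloor n/2\rfloor$ edge-disjoint rainbow spanning trees.
\end{conjecture}

Carraher, Hartke, and Horn \cite{CHH} found $\Omega(n/\log n)$ trees in the setting of Conjecture~\ref{ConjKKS}. For colourings with $n-1$ colours, Horn \cite{Horn} found linearly many trees, and Fu and Lo \cite{FL} found three isomorphic ones. Linear bounds for arbitrary proper colourings were obtained independently by Balogh, Liu, and Montgomery \cite{BLM} and by Pokrovskiy and Sudakov \cite{PS}. The latter authors were also able to prescribe the tree. A \emph{$t$-spider} is a star with $t$ of its edges subdivided once.

\begin{theorem}[Pokrovskiy and Sudakov \cite{PS}]\label{ThmPS}
If $0.0007n\le t\le 0.2n$, then any proper colouring of $K_n$ admits $10^{-6}n$ edge-disjoint rainbow spanning $t$-spiders.
\end{theorem}

Since then, Montgomery, Pokrovskiy, and Sudakov \cite{MPS} have proved Conjecture~\ref{ConjKKS} asymptotically, and Xu \cite{Xu} has extended this to all colourings with at most $n/2$ edges of each colour. Glock, K\"uhn, Montgomery, and Osthus \cite{GKMO} have proved both forms of Conjecture~\ref{ConjBHC} for large $n$. None of these results produces spiders, and as far as we know the original proof of Theorem~\ref{ThmPS} is the only one in the literature.

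Here we give a much shorter proof, which relies on no earlier result. It yields the following stronger statement.

\begin{theorem}\label{ThmMain}
Let $n\ge10^6$ and $1\le m\le10^{-4}n$, and let $t_1,\dots,t_m$ be integers with $20m\le t_i\le n/5$. Then any proper colouring of $K_n$ admits edge-disjoint rainbow spanning trees $D_1,\dots,D_m$ such that $D_i$ is a $t_i$-spider for each $i$.
\end{theorem}

For $n\ge10^6$, Theorem~\ref{ThmPS} follows by taking $m=\lceil10^{-6}n\rceil$ and $t_1=\dots=t_m=t$, since then $20m\le0.00004n$. For $n<10^6$ there is nothing to prove, as $10^{-6}n$ rounds down to zero. (Rounding down is necessary for small $n$: a properly $5$-coloured $K_6$ has no rainbow spanning $1$-spider.)

\subsection*{Notation}

We fix a properly coloured $K_n$ with vertex set $V$, and write $c(e)$ for the colour of an edge $e$. All undirected graphs below are subgraphs of this $K_n$.

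The \emph{root} of a spider is the centre of the star from which it is obtained. The subdivided edges are its \emph{legs}, and the leaves adjacent to the root are its \emph{ordinary leaves}. Every vertex other than the root has degree at most $2$, and the root of a spanning $t$-spider has degree $n-1-t$.

Let $S$ be a rainbow spider with root $r$, and let $e$ be an edge of $K_n$. We call $e$ \emph{free} if its colour is not on $S$. If $r\notin e$ and $c(e)=c(rz)$ for an ordinary leaf $z$ of $S$, we say that $e$ \emph{points to} $z$. Because the colouring is proper, no edge points to one of its own ends, and two edges with a common end never point to the same vertex. Spiders will be changed by just one kind of operation.

\begin{definition}
A \emph{switch} of size $k$ for $S$ is a rainbow matching $x_1y_1,\dots,x_ky_k$ such that, for every $i$,
\begin{itemize}
\item $y_i$ is an ordinary leaf of $S$, and $x_i$ is either an ordinary leaf of $S$ or outside $S$;
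\item $x_iy_i$ is free or points to one of $x_1,\dots,x_k$.
\end{itemize}
To \emph{apply} the switch, delete from $S$ those edges $rx_i$ that it contains, and add the matching.
\end{definition}

Any colour that a switch shares with $S$ lies on one of the deleted edges. This gives our first observation.

\begin{observation}\label{ObsSwitch}
Applying a switch of size $k$ produces a rainbow spider with the same root, with $k$ more legs, and with vertex set $V(S)\cup\{x_1,\dots,x_k\}$. The only colours gained are those of the free edges of the switch.
\end{observation}

The second observation counts the edges from which switches will be built. Let $G$ be a graph and $L$ a set of ordinary leaves of $S$. An edge $xy$ of $G$ is \emph{good for $x$} if $y\in L$ and $xy$ either is free or points to a vertex of $L$.

\begin{observation}\label{ObsGood}
If $|L|\ge n-\ell$, then every vertex $x\ne r$ has at least $d_G(x)-2\ell$ good edges.
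\end{observation}

Indeed, at most $\ell$ edges $xy$ have $y\notin L$. Also, at most $\ell$ edges of $S$ do not join $r$ to $L$, and each of their colours appears at most once at $x$.

\section{Proof sketch}

The main obstacle is that a spider takes most of the edges at its root, and yet all the other spiders have to reach this vertex. We deal with it by ordering the roots as $r_1,\dots,r_m$ and giving the edge $r_ir_j$ to the earlier of the two spiders. The $i$th spider then lacks only $r_1,\dots,r_{i-1}$. If the earlier spiders have already been \emph{completed}, each of them has left at least $20m$ edges unused at its root, and these edges are enough to attach the missing vertices greedily. There are three steps.
\begin{enumerate}[(1)]
\item Choose the roots and a starting spider at each root, so that free edges will not run out (Lemma~\ref{LemRoots}).
\item Attach each missing vertex to the $i$th spider by a switch of size at most $3$ (Lemma~\ref{LemAttach}).
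\item Raise the number of legs of the $i$th spider to exactly $t_i$ (Lemma~\ref{LemLegs}).
\end{enumerate}
Step (1) is performed once. Steps (2) and (3) are both carried out for one spider before we turn to the next.

Several ingredients come from \cite{PS}, whose lemmas we number as in the arXiv version. These include exchanging edges of a star for a matching, and reading such exchanges from cycles in an auxiliary digraph. Our Lemma~\ref{LemAttach} is a variant of their Lemma~19. Separating the colours with few edges from the rest, and reserving rainbow matchings in these colours, is an idea of both \cite{PS} and \cite{BLM}. Property (ii) of Lemma~\ref{LemRoots} is close to the notion of a robustly coloured graph in \cite{BLM}, where the trees are also found one at a time.

The proof in \cite{PS} takes eight lemmas, and ours takes four. There are three sources for the saving. First, the ordering above replaces the simultaneous construction of spiders covering each other's roots, and step (2) needs no induction over subgraphs. Second, we choose the roots so that the reserved matchings are much smaller than a typical degree. A single count then finds them, and the only distinction between types of colouring stays inside Lemma~\ref{LemRoots}. Third, we find the cycles for step (3) by the standard device of sampling a bounded number of vertices. This works even when the digraph is far from complete, which is what allows $t$ to reach $n/5$. (The corresponding Lemma~23 of \cite{PS} is stated for adding at most $0.001n$ legs.)

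\section{Constructing the spiders}

Throughout this section $n\ge10^6$ and $1\le m\le10^{-4}n$.

\subsection*{Step 1: Choosing the roots}

The $i$th spider will need one new colour for each of its $i-1$ missing vertices. The natural candidates are the colours $c(r_ir_j)$ with $j<i$, but some of them may have very few edges. The first lemma trades such colours for better ones in advance.

\begin{lemma}\label{LemRoots}
There are distinct vertices $r_1,\dots,r_m$ and edge-disjoint rainbow spiders $S_1,\dots,S_m$ such that the following hold for each $i$.
\begin{enumerate}[(i)]
\item $S_i$ has root $r_i$, vertex set $V\setminus\{r_1,\dots,r_{i-1}\}$, and at most $i-1$ legs.
\item Let $S$ be a rainbow spider with fewer than $i-1$ colours that are not on $S_i$. Let $G$ be obtained from $K_n$ by deleting the edges of at most $m$ rainbow trees. Then $G$ contains a matching of $99m$ edges that are free for $S$.
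\end{enumerate}
\end{lemma}

\begin{proof}
Call a colour \emph{rare} if it has fewer than $100m$ edges, and \emph{common} otherwise. Let $H$ be the graph on $V$ formed by the edges with rare colours. Once the roots are chosen, we write $R=\{r_1,\dots,r_m\}$ and let $T_i$ be the star joining $r_i$ to $V\setminus\{r_1,\dots,r_i\}$. These stars are rainbow and edge-disjoint.

Suppose first that $e(H)\ge n^2/20$. Choose any roots and put $S_i=T_i$. In (ii), at most $100mn$ edges of $H$ have a colour of $S$, and at most $mn$ edges are deleted. Hence $G$ has at least $n^2/20-101mn>n^2/30$ free edges. Each of them meets fewer than $2n$ edges, so a maximal matching of free edges has size at least $n/60>99m$.

Now suppose that $e(H)<n^2/20$. Let $d$ be a median degree of $H$, so that at least $n/2$ vertices have $d_H(v)\le d$ and at least $n/2$ have $d_H(v)\ge d$. As $e(H)\ge dn/4$, we have $d<n/5$. Choose $r_1,\dots,r_m$ in turn among the vertices with $d_H(v)\le d$, in such a way that
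\[
k_i:=|N_H(r_i)\cap\{r_1,\dots,r_{i-1}\}|\le d/4 .
\]
This is possible because the degrees in $H$ of the earlier roots sum to at most $md$, so at most $4m$ vertices have more than $d/4$ neighbours among them, and $5m<n/2$.

Next we construct edge-disjoint rainbow matchings $M_1,\dots,M_m$ in $H-R$ such that $M_i$ has $k_i$ edges, no colour of $M_i$ appears at $r_i$, and every edge of $M_i$ has an end $x$ for which $c(r_ix)$ is common. We build them in order, one edge at a time. Suppose that $M_i$ has fewer than $k_i$ edges so far; in particular $d>0$. Let $X$ be the set of vertices $x\notin V(M_i)\cup\{r_i\}$ such that $d_H(x)\ge d$ and $c(r_ix)$ is common. Then $|X|\ge n/2-2m-d\ge n/4$. Since $|V(M_i)|\le d/2$, each vertex of $X$ is in at least $d/2$ edges of $H$ that avoid $V(M_i)$. Thus at least $dn/16$ edges of $H$ meet $X$ and avoid $V(M_i)$. Of these,
\begin{itemize}
\item at most $md$ meet $R$;
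\item at most $md$ belong to $M_1,\dots,M_{i-1}$;
\item at most $2d\cdot100m$ have a colour that appears at $r_i$ or on $M_i$, as there are at most $2d$ such rare colours.
\end{itemize}
Since $202md<dn/16$, some edge remains, and we add it to $M_i$.

The matching $M_i$ is a switch for $T_i$ in which every edge is free. Apply it, deleting for each of its edges an edge $r_ix$ of common colour, and call the result $S_i$. The spiders $S_i$ are edge-disjoint and satisfy (i). Consider the $k_i$ deleted edges, together with the $i-1-k_i$ edges $r_ir_j$ with $j<i$ that are not in $H$. All of them contain $r_i$, so they give $i-1$ distinct common colours, and none of these colours is on $S_i$. In (ii), one of these colours is therefore absent from $S$. Its edges form a matching of size at least $100m$, and each rainbow tree contains at most one of them.
\end{proof}

\subsection*{Step 2: Attaching a missing vertex}

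The next lemma adds one vertex to a spider at the cost of one new colour. The new vertex is allowed to have quite small degree.

\begin{lemma}\label{LemAttach}
Let $S$ be a rainbow spider and $G$ a graph containing a matching of more than $6\ell+6$ free edges. Let $L$ be a set of at least $n-\ell$ ordinary leaves of $S$, each of degree at least $n-\ell$ in $G$. If $x\notin V(S)$ and $d_G(x)\ge2\ell+2$, then $G[L\cup\{x\}]$ contains a switch of size at most $3$ that covers $x$ and has exactly one free edge.
\end{lemma}

\begin{proof}
By Observation~\ref{ObsGood}, $x$ has two good edges $xy$ and $xy'$. If one of them is free, it is a switch by itself. Otherwise they point to distinct vertices $z,z'\in L$ respectively.

If $G$ has a free edge $zw$ with $w\in L\setminus\{y\}$, then $xy,zw$ is a switch as required. So we may assume that there is no such edge. By Observation~\ref{ObsGood}, $z$ has at least $n-3\ell-1$ good edges other than $zy$. None of them is free, so they point to a set $Z\subseteq L$ of at least $n-3\ell-1$ vertices. In the same way, we may assume that the good edges for $z'$ other than $z'y'$ point to a set $Z'\subseteq L$ of at least $n-3\ell-1$ vertices.

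At most $6\ell+6$ vertices lie outside $(Z\cap Z')\setminus\{y,y',z,z'\}$, so $G$ has a free edge $uv$ with both ends in this set. Let $zw$ and $z'w'$ be the good edges that point to $u$. They have the same colour and $z\ne z'$, so $w\ne w'$. By symmetry we may assume that $w\neq v$. We also have $w\ne y$ by the definition of $Z$, while $w\ne u$ and $y\ne z$ because no edge points to its own end. Hence $xy,zw,uv$ is a matching. Its first edge points to $z$, its second points to $u$, and its third is free, so it is the required switch.
\end{proof}

\subsection*{Step 3: Adding legs}

We now look for switches among the ordinary leaves. Part (a) of the following lemma will be used to get close to the desired number of legs, and part (b) to reach it exactly.

\begin{lemma}\label{LemSample}
Let $S$ be a rainbow spider, $G$ a graph, and $L$ a set of at least $5\cdot10^5$ ordinary leaves of $S$.
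\begin{enumerate}[(a)]
\item If every vertex of $L$ has at least $0.3|L|$ good edges, then $G[L]$ contains a nonempty switch of size at most $20$.
\item If every vertex of $L$ has at least $0.995|L|$ good edges, then $G[L]$ has a subgraph with at most $41$ edges that contains a switch of each of the sizes $3,4,\dots,22$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a digraph $\Gamma$ on $L$ by including the arc $(u,v)$ whenever some edge $uy$ of $G[L]$ points to $v$. In this case we call $\lambda(u,v)=y$ the \emph{label} of the arc. Since $c(uy)=c(rv)$, where $r$ is the root, the vertices $u,v,y$ are distinct and any two of them determine the third. The out-degree of $u$ is the number of its good edges that are not free. If the vertices and labels of a directed cycle are all distinct, then the edges $u\lambda(u,v)$, taken over the arcs $(u,v)$ of the cycle, form a switch whose size is the length of the cycle.

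Choose $v_1,\dots,v_{22}\in L$ uniformly and independently. Call this sample \emph{clean} if none of the following equations holds, where an equation with an undefined label is regarded as false:
\begin{align*}
v_i&=v_j &&(i\ne j),\\
\lambda(v_i,v_j)&=v_k &&(i,j,k\text{ distinct}),\\
\lambda(v_i,v_j)&=\lambda(v_k,v_l) &&(i\ne j,\ k\ne l,\ \{i,j\}\ne\{k,l\}).
\end{align*}
In each equation some index occurs only once. When the other vertices have been revealed, at most one value of the vertex with this index satisfies the equation. So the sample fails to be clean with probability at most
\[
\frac1{|L|}\left(\binom{22}{2}+22\cdot21\cdot20+\binom{22\cdot 21}{2}\right)=\frac{115962}{|L|}<\frac14 .
\]
In a clean sample every directed cycle of length at least $3$ gives a switch, because no two of its arcs have the same pair of ends.

\smallskip
(a) A free edge of $G[L]$ is a switch of size $1$, so assume that there is none. Then all out-degrees in $\Gamma$ are at least $0.3|L|$. The probability that, for some $i\le20$, fewer than two indices $j\le 20$ make $(v_i,v_j)$ an arc is at most
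\[
20\left(0.7^{19}+19\cdot0.3\cdot0.7^{18}\right)<\frac14 .
\]
Hence there is a clean sample in which $\Gamma[\{v_1,\dots,v_{20}\}]$ has minimum out-degree at least $2$. Take a longest directed path in this digraph. Its last vertex has two out-neighbours on the path, and one of them is not its predecessor. This gives a directed cycle of length between $3$ and $20$, and so a switch.

\smallskip
(b) Let $M$ be a maximal rainbow matching of free edges in $G[L]$. Every subset of $M$ is a switch, so we may assume that $M$ has at most $21$ edges. By maximality, a vertex of $L\setminus V(M)$ is in at most $42+21=63$ free edges of $G[L]$. Therefore $\Gamma$ has at least $(|L|-42)(0.995|L|-63)\ge0.99|L|^2$ arcs. With probability at least $1-\frac14-0.41>0$, the sample is clean and all of the $41$ pairs
\[
(v_i,v_{i+1})\quad(1\le i\le21)\qquad\text{and}\qquad(v_i,v_1)\quad(3\le i\le22)
\]
are arcs. These arcs contain a directed cycle of each length from $3$ to $22$, so the corresponding edges of $G[L]$ form the required subgraph.
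\end{proof}

\begin{lemma}\label{LemLegs}
Let $S$ be a rainbow spider and $G$ a graph. Let $L$ be a set of at least $0.999n$ ordinary leaves of $S$, each of degree at least $0.999n$ in $G$. For any integer $k$ with $3\le k\le n/5$, we can add exactly $k$ legs to $S$ by applying a sequence of switches contained in $G[L]$.
\end{lemma}

\begin{proof}
By Observation~\ref{ObsGood}, every vertex of $L$ has at least $0.997n$ good edges. Let $A$ be the subgraph given by Lemma~\ref{LemSample}(b), without isolated vertices. Let $G'$ be obtained from $G$ by deleting every edge whose colour appears on $A$.

As long as at least $23$ legs remain to be added, we do the following. Let $L'$ be the set of vertices of $L\setminus V(A)$ that are still ordinary leaves. Each leg added so far has used two vertices, so
\[
|L'|\ge0.999n-82-2k\ge0.598n>5\cdot10^5 .
\]
Apply Observation~\ref{ObsGood} to $G'$, $L'$, and the current spider. It shows that the number of good edges for each vertex of $L'$ is at least
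\[
0.999n-41-2(n-|L'|)\ge2|L'|-1.002n\ge0.3|L'| .
\]
By Lemma~\ref{LemSample}(a), $G'[L']$ contains a nonempty switch of size at most $20$, and we apply it.

When this process stops, the number $j$ of legs still to be added satisfies $3\le j\le22$. The vertices of $A$ are still ordinary leaves, and no edge with a colour of $A$ has been added. So the switch of size $j$ in $A$ is still a switch, and applying it completes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{ThmMain}}

\begin{proof}
Take $r_1,\dots,r_m$ and $S_1,\dots,S_m$ from Lemma~\ref{LemRoots}, and let $R=\{r_1,\dots,r_m\}$. For $i=1,\dots,m$ in turn, we replace $S_i$ by a rainbow spanning $t_i$-spider $D_i$ with root $r_i$, keeping the $m$ spiders edge-disjoint.

At stage $i$, let $G$ be obtained from $K_n$ by deleting the edges of $D_1,\dots,D_{i-1},S_{i+1},\dots,S_m$. Then $S_i\subseteq G$, and it is enough to find $D_i$ in $G$. In a spider, only the root can have degree more than $2$, and $r_j$ has degree $n-1-t_j$ in $D_j$. Consequently
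\begin{equation}\label{EqDeg}
d_G(v)\ge n-2m\quad\text{for }v\notin R,\qquad d_G(r_j)\ge t_j-2(m-2)\ge18m+2\quad\text{for }j<i .
\end{equation}

Starting from $S=S_i$, we attach $r_1,\dots,r_{i-1}$ one at a time, each by a switch of size at most $3$ with exactly one free edge. Throughout, let $L$ be the set of ordinary leaves of $S$ outside $R$. The spider $S$ always contains $V\setminus R$ and has at most $4(i-1)<4m$ legs, so $|L|\ge n-9m$. When we come to $r_j$, Observation~\ref{ObsSwitch} shows that $S$ has at most $j-1<i-1$ colours that are not on $S_i$. By Lemma~\ref{LemRoots}(ii), $G$ then contains a matching of $99m>54m+6$ free edges. Together with \eqref{EqDeg}, this lets us apply Lemma~\ref{LemAttach} with $\ell=9m$ and $x=r_j$, which provides the switch.

We now have a rainbow spanning $s$-spider in $G$ with $s<4m$. Moreover $|L|\ge n-9m\ge0.999n$, and by \eqref{EqDeg} every vertex of $L$ has degree at least $0.999n$ in $G$. Since $3\le t_i-s\le n/5$, Lemma~\ref{LemLegs} with $k=t_i-s$ turns this spider into $D_i$.
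\end{proof}

\section{Concluding remarks}

\subsubsection*{Spiders with few legs}
The condition $k\ge3$ in Lemma~\ref{LemLegs} cannot be dropped. Colour the complete graph on $\mathbb Z_2^q$ by $c(uv)=u+v$, and let $S$ be the spanning star at $0$. There are no free edges, so there is no switch of size $1$. A switch $x_1y_1,x_2y_2$ would need $y_1=x_1+x_2=y_2$, which is impossible. This example is also the reason for avoiding cycles of length $2$ in Lemma~\ref{LemSample}.

\subsubsection*{Spiders with many legs}
We have not tried to optimise the constants. The method does have a natural limit, however. For a spider with $t$ legs, Observation~\ref{ObsGood} guarantees only about $n-4t$ good edges at a vertex, so it gives nothing beyond $t=n/4$. A spanning spider can have up to $(n-1)/2$ legs, and it would be interesting to find an equally short argument for $t$ close to this value.

\end{document}
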